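\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Prime Hopf algebras of GK-dimension one]
{Commutative Hopf subalgebras of prime Hopf algebras of GK-dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

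\begin{abstract}
Let $H$ be an affine prime Hopf algebra of Gelfand--Kirillov dimension one
over an algebraically closed field, not assumed to be regular. We prove that
in positive characteristic $H$ is always a finite module over a commutative
Hopf subalgebra, the coordinate ring of $\Ga$ or $\Gm$ extended by a finite
cyclic group. In characteristic zero, $H$ has such a subalgebra containing a
non-scalar central element if and only if tensor products of generic simple
modules are semisimple.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}\label{s0.1}
We say that $H$ satisfies $(\mathbf P)$ when
\begin{quote}
\emph{$H$ is an affine prime Hopf algebra of GK-dimension one over an
algebraically closed field $k$, of any characteristic.}
\end{quote}
Building on \cite{LWZ}, Brown and Zhang \cite[Theorem 0.5]{BZ1} listed these
algebras under three further assumptions: $k$ has characteristic zero, $H$ has
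finite global dimension, and the integral minor of $H$ is $1$ or the integral
order. Wu, Liu and Ding \cite{WLD} removed the third assumption. Still in
characteristic zero, Liu \cite{Liu} replaced regularity by two of its
consequences: that $H$ has a character whose order is the PI-degree, and that
the invariants of the corresponding winding automorphisms are domains. What
happens in positive characteristic, and what happens without Liu's hypotheses,
is asked in \cite[7.3]{BZ1} and \cite[Questions 1.13, 1.14]{BZ2}.

The proof in \cite{BZ1} turns on a dichotomy: $H$ is a finite module over a
Hopf subalgebra $k[x]$ or $k[x^{\pm1}]$, and is accordingly \emph{primitive} or
\emph{group-like}. The subalgebra is found as a ring of invariants of winding
automorphisms, a method which needs a character of large order. The purpose of
this paper is to obtain a form of the dichotomy from $(\mathbf P)$ alone.

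\subsection{The groups}\label{s0.2}
Let $Y$ be $\Ga$ or $\Gm$, written additively in both cases, and let $\Gamma$
be a finite group of automorphisms of the algebraic group $Y$. Thus $\Gamma$ is
cyclic, and $\OO(Y)^\Gamma$ is one of the following:
$$
\begin{array}{lll}
Y=\Ga, & \Gamma=\mu_m \text{ with } m\ne0 \text{ in } k: & k[t],\quad t=x^m;\\
Y=\Gm, & \Gamma=1: & k[t^{\pm1}],\quad t=x;\\
Y=\Gm, & \Gamma=\{\pm1\}: & k[t],\quad t=x+x^{-1}.
\end{array}
$$
We write $t(y)$ for the value of $t$ at a point $y$ of $Y$.

Under $(\mathbf P)$, $H$ is a finite module over its centre $Z$, an affine
domain of dimension one \cite{SSW}. Let $K$ be the field of fractions of $Z$.
A \emph{chart} of $H$ is a pair $(Y,\Gamma)$ with an embedding
$\OO(Y)^\Gamma\subseteq K$ such that $\OO(Y)^\Gamma$ and $Z$ have the same
integral closure in $K$. All but finitely many points of $\Spec Z$ carry
exactly one simple $H$-module, so the following condition makes sense:
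\begin{quote}
$(\mathbf T)$ \emph{$V\otimes W$ is semisimple for a Zariski dense set of pairs
of simple $H$-modules $V,W$.}
\end{quote}

\subsection{Main theorem}\label{s0.3}
Generic simple modules, and their independence, are defined in (\ref{s1.1}).

\begin{theorem}
Let $H$ satisfy $(\mathbf P)$. Then $H$ has a chart $(Y,\Gamma,t)$ for which
{\rm(a)} and {\rm(b)} hold.
\begin{enumerate}
\item[(a)] If $t$ acts on independent generic simple modules $V,W$ by $t(x)$
and $t(y)$, then every eigenvalue of $t$ on $V\otimes W$ is $t(x+\gamma y)$
for some $\gamma\in\Gamma$.
\item[(b)] Suppose that $k$ has positive characteristic, or that $(\mathbf T)$
holds. Then there are subalgebras
$\OO(Y)^\Gamma\subseteq B\subseteq A\subseteq H$ such that
\begin{enumerate}
\item[(i)] $A$ is a Hopf subalgebra, isomorphic to $\OO(Y\rtimes\Lambda)$ for a
subgroup $\Lambda$ of $\Gamma$;
\item[(ii)] $B\cong\OO(Y)$ is a right coideal subalgebra, stable under the right
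adjoint action of $H$;
\item[(iii)] $H$ is a free $B$-module of finite rank, and $H/HB^+$ is a finite
dimensional quotient Hopf algebra.
\end{enumerate}
If $\Lambda=1$, then $A=B$ is a normal Hopf subalgebra.
\item[(c)] Conversely, if $k$ has characteristic zero and some commutative Hopf
subalgebra of $H$ contains a non-scalar element of $Z$, then $(\mathbf T)$ holds.
\end{enumerate}
\end{theorem}

\begin{corollary}
In characteristic $p>0$, every Hopf algebra satisfying $(\mathbf P)$ is a finite
module over a Hopf subalgebra of one of the following kinds.
\begin{enumerate}
\item[(a)] {\rm(Primitive case.)} $k[\xi,w]/(w^r-1)$, where $p\nmid r$, $w$ is
group-like and $\Delta\xi=\xi\otimes w+1\otimes\xi$.
\item[(b)] {\rm(Group-like case.)} $k[x^{\pm1}]$ or
$\OO(\Gm\rtimes\{\pm1\})$.
\end{enumerate}
\end{corollary}

The algebras listed in \cite{BZ1,WLD,Liu} are finite over normal commutative
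Hopf subalgebras. Such a subalgebra contains non-scalar central elements
\cite[\S2.2]{BC}, so by (c) all of them satisfy $(\mathbf T)$. Gelaki and Letzter
\cite{GL} raised the question of the existence of a \emph{normal} commutative
Hopf subalgebra of finite index under $(\mathbf P)$, and Liu
\cite[Conjecture 7.19]{Liu} conjectured its existence in characteristic zero.
What the theorem provides in general is a Hopf subalgebra $A$ and an ad-stable
coideal subalgebra $B$; it does not assert that $A$ is normal.

The theorem has two limitations. It describes the structure of $H$ without
listing the algebras which occur. And we have not been able to decide whether
$(\mathbf T)$ always holds in characteristic zero, so in that characteristic
only part (a) is unconditional.

\subsection{Outline of the proof}\label{s0.4}
Tensor products of modules take the place of the homological integral.
Tensoring with a fixed module defines a correspondence on the curve $\Spec Z$.
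These correspondences have bounded degree, and in \S2 a theorem of Schlichting
and Bergman--Lenstra produces the group $Y$ from them. This proves (a) up to
finitely many constant translations.

In \S3 we show that, after a change of origin, these translations have finite
order. The argument imitates highest weight theory: a translation of infinite
order yields analogues of a Borel subalgebra and of Verma modules, whose
extensions turn out to be incompatible with finiteness over the centre. The
tools are the Perron--Frobenius theorem and the work of Skryabin and Van
Oystaeyen on module algebras. In \S4 we read off $A$ from the spectral
decomposition of $\Delta(t)$, and \S5 contains some questions.

\section{General preparations}

\subsection{Standard notation}\label{s1.1}
From now on $H$ satisfies $(\mathbf P)$. The antipode $S$ is bijective
\cite[Corollary 2]{Sk1}. Put $Q=H\otimes_ZK$ and, using Tsen's theorem, fix an
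isomorphism $Q=M_n(K)$. Simple $H$-modules have dimension at most $n$, and $H$
is Azumaya over all but finitely many points of $\Spec Z$.

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over
$k$. A \emph{module} is a finite dimensional module over $H\otimes\Omega$, and a
\emph{factor} is a composition factor. We make $\Hom(M,N)=N\otimes M^*$ a
module by $(h\cdot f)(m)=\sum h_1f(S(h_2)m)$.

The central character $Z\to\Omega$ of a simple module either has image $k$ or is
injective. In the first case the module is defined over $k$, and we call it
\emph{constant}. In the second case we call it \emph{generic}; the character
extends to an embedding $\varphi:K\to\Omega$, a \emph{generic point}, and the
module is $V_\varphi=\Omega^n$, with $H\subseteq M_n(K)$ acting through
$\varphi$. Generic points, or the corresponding modules, are \emph{independent}
if their images are algebraically independent over $k$.

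Every module is the direct sum of its generalised eigenspaces for $Z$, and
$V_\varphi$ is the only simple module with its central character. This gives a
fact which we use constantly:
\begin{equation}\label{block}
\parbox{0.8\textwidth}{\emph{If $V_\varphi$ is a factor of $M$, it is both a
submodule and a quotient of $M$. If it is not, then
$\Ext^*_H(V_\varphi,M)=0$.}}
\end{equation}

\subsection{Extending the coproduct}\label{s1.2}
Let $Q_r$ be the localisation of $H^{\otimes r}$ at the non-zero elements of the
domain $Z^{\otimes r}$. The maps sending $h\otimes h'$ to
$(h\otimes1)\Delta(h')$ and to $(1\otimes h)\Delta(h')$ are bijective, and so are
those with the products reversed. Thus $H\otimes H$ is free over $\Delta(H)$ on
both sides. It follows that $\Delta$ extends to $Q\to Q_2$, and that
$\Delta\otimes\id$ and $\id\otimes\Delta$ extend to $Q_2\to Q_3$.

\begin{lemma}
\begin{enumerate}
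\item[(a)] Let $L$ be a simple module which is constant, or generic and
independent of $\varphi$. Then each factor of $L\otimes V_\varphi$ or
$V_\varphi\otimes L$ is some $V_\psi$, with $\psi(Z)$ integral over the ring
generated by $\varphi(Z)$ and the values of the central character of $L$.
\item[(b)] If $q\in Q$ and $\Delta(q)\in Q\otimes Q$, then $q\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L$ be constant. Then $L\otimes H$ is a free left $H$-module and a
finitely generated right $Z$-module. A non-zero $z\in Z$ therefore acts on
$L\otimes Q$ with non-zero eigenvalues which are integral over $Z$. The same
holds for $H\otimes L$. For generic $L$, use the $Z\otimes Z$-module $H\otimes H$.

(b) Let $I=\{h\in H:hq\in H\}$. If $q=az^{-1}$ with $a\in H$ and $z\in Z$, then
$I$ is the kernel of the map $H\to H/Hz$, $h\mapsto ha$. By flatness,
$$(H\otimes H)\Delta(I)=\{f\in H\otimes H: f\Delta(q)\in H\otimes H\}.$$
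This contains $z'\otimes z'$ for some $0\ne z'\in Z$. But the quotient
$(H\otimes H)\otimes_{\Delta}H/I$ is free over $H\otimes1$ and over $1\otimes H$,
so $z'\otimes z'$ acts injectively on it. Hence the quotient is zero, and $I=H$.
\end{proof}

\subsection{Module algebras}\label{s1.3}
Let $D$ be a finite dimensional $H$-module algebra over $\Omega$. A
\emph{$D$-module} will mean a module $M$ with a right $D$-action satisfying
$h(md)=\sum(h_1m)(h_2d)$. Submodules, factors and maps of $D$-modules respect
both actions, while $\Hom_D(M,N)$ denotes the $H$-module of all $D$-linear maps.
We use two published results.
\begin{enumerate}
\item[(1)] If every product of two non-zero $H$-stable ideals of $D$ is non-zero,
then $D$ is \emph{$H$-simple}: its only $H$-stable ideals are $0$ and $D$
\cite[Lemma 4.2]{SvO}.
\item[(2)] If $D$ is $H$-simple and $M$ is a $D$-module, then $M^{\oplus r}$ is
free over $D$ for some $r\ge1$ \cite[Theorem 7.6]{Sk2}.
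\end{enumerate}

\begin{lemma}
Let $V$ be a simple module and $D$ a non-zero submodule of $\End(V)$ closed under
composition. Then $1\in D$ and $D$ is $H$-simple. The functors $-\otimes_DV$ and
$\Hom_D(-,-)$ are exact on $D$-modules. If $M\neq0$ then $M\otimes_DV\ne0$, and
evaluation $\Hom_D(M,N)\otimes M\to N$ is onto. Finally, $\Hom_D(M,N)$ embeds in
$\Hom(M\otimes_DV,N\otimes_DV)$.
\end{lemma}

\begin{proof}
Every non-zero submodule $J$ of $\End(V)$ satisfies $JV=V$. So $\Omega1+D$ is
$H$-simple by (1), and equals its ideal $D$. By (2), non-zero $D$-modules are
projective generators over $D$. The remaining claims follow from this and the
faithfulness of $V$ over $D$.
\end{proof}

\section{The curve}

\subsection{Tensoring with constant modules}\label{s2.1}
Given a chart, a \emph{frame} of a generic point $\varphi$ is a point
$x_\varphi\in Y(\Omega)$ with $t(x_\varphi)=\varphi(t)$. The frames of $\varphi$
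form a free $\Gamma$-orbit. Write $\varphi\sim_l\psi$ if $V_\psi$ is a factor of
$T\otimes V_\varphi$ for some constant simple $T$, and define $\sim_r$ using
$V_\varphi\otimes T$. By \eqref{block} and duality these are equivalence
relations. They are preserved by $\Aut(\Omega/k)$.

\begin{proposition}
$H$ has a chart for which $\varphi\sim_l\psi$ and $\varphi\sim_r\psi$ are both
equivalent to $x_\psi\in\Gamma x_\varphi+Y(k)$.
\end{proposition}

\begin{proof}
Fix an inclusion $\iota:K\subseteq\Omega$, and let $K^s\subseteq\overline K$ be
the separable and algebraic closures of $K$ in $\Omega$.

\emph{Step 1: a group of correspondences.} Let $G^l$ be the group of those
$\sigma\in\Aut(\overline K/k)$ with $\sigma\iota\sim_l\iota$, and define $G^r$
similarly. By Lemma \ref{s1.2}(a), every $\psi\sim_l\iota$ is $\sigma\iota$ with
$\sigma\in G^l$. Extend $S|_K$ to an automorphism $\widehat S$ of $\overline K$.
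Since $V_\varphi^*\cong V_{\varphi S}$, conjugation by $\widehat S$ interchanges
$G^l$ and $G^r$. Put $G=\langle G^l,\widehat S\rangle$.

For $\sigma\in G$, the module $V_{\sigma\iota}$ is a factor of
$T\otimes V_{\iota S^j}\otimes T'$ for some $j\in\mathbb Z$ and constant simple
$T,T'$. The latter module is defined over $K$ and has dimension at most $n^3$. So
\begin{equation}\label{bound}
[K\cdot\sigma K:K]\le n^3\qquad(\sigma\in G).
\end{equation}

We claim that $G$ preserves $K^s$. Let $k$ have characteristic $p>0$ and put
$F=K\cdot\sigma K$, a function field in one variable over $k$. The separable
closures of $K$ and $\sigma K$ in $F$ are $F^{p^a}$ and $F^{p^b}$ for some
$a,b\geq0$, and $p^a\le n^3$. Hence $\sigma(K^s)=(K^s)^{p^{b-a}}$. The map
$\sigma\mapsto b-a$ is a homomorphism $G\to\mathbb Z$ which is bounded below, so
it is zero. This proves the claim.

We now regard $G$ as acting on $K^s$. By Lemma \ref{s1.2}(a) it preserves the
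integral closure $\overline Z$ of $Z$ in $K^s$. The subgroup $U=\Gal(K^s/K)$ lies
in $G^l\cap G^r$, and $[U:U\cap\sigma U\sigma^{-1}]\le n^3$ for all $\sigma\in G$
by \eqref{bound}.

\emph{Step 2: the curve $Y$.} The theorem of Schlichting \cite{Sch} and
Bergman--Lenstra \cite[Theorem 3]{BL} says that, when the indices
$[U:U\cap\sigma U\sigma^{-1}]$ are bounded, there is a normal subgroup $N$ of $G$
such that $N\cap U$ has finite index in both $N$ and $U$. Choose
$N_0\subseteq N\cap U$ normal of finite index in $N$. Its fixed field is finite
over $K$, so $\overline Z^{N_0}$ is a Dedekind domain, finite over $Z$. Taking
invariants under $N/N_0$, we see that $\overline Z^N$ is the coordinate ring of a
smooth affine curve $Y$, and that $\overline Z$ is integral over it. Moreover
$K^s$ is the separable closure of $k(Y)$, and
\begin{equation}\label{kernel}
\Gal(K^s/k(Y))\subseteq NU.
\end{equation}
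The group $G$ acts on $Y$, and $U$ acts through a finite quotient.

\emph{Step 3: $G^l$ is transitive on $Y$.} Let $\widetilde Z$ be the
normalisation of $Z$, and $\widetilde H=H\widetilde Z\subseteq Q$. For a
homomorphism $\chi:\overline Z\to k$ put
$W_\chi=\widetilde H/\widetilde H(\widetilde Z\cap\ker\chi)$, a non-zero
$H$-module. Let $T$ be a finite dimensional $H$-module over $k$. Then
$T\otimes\widetilde H$ is finitely generated over $Z\otimes\widetilde Z$ and
torsion-free over $\widetilde Z$. Its support is therefore the union of the
closures of the points $(\sigma|_Z,\iota|_{\widetilde Z})$, for those $\sigma$
such that $V_{\sigma\iota}$ is a factor of $T\otimes V_\iota$. Since $U$ is
transitive on the extensions to $\overline Z$ of a character of $\widetilde Z$,
we conclude:
\begin{equation}\label{special}
\parbox{0.8\textwidth}{\emph{The central characters of the factors of
$T\otimes W_\chi$ are the $\chi\sigma|_Z$ for which $V_{\sigma\iota}$ is a factor
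of $T\otimes V_\iota$.}}
\end{equation}
Let $\chi$ be arbitrary, let $\chi'$ lie over a smooth point of $\Spec Z$, and take
$T=W_{\chi'}\otimes W_\chi^*$. Then $W_{\chi'}$ is a quotient of
$T\otimes W_\chi$. So $\chi'$ and $\chi\sigma$ agree on $Z$, and hence on
$\widetilde Z$, for some $\sigma\in G^l$. Thus $\chi'\in\chi\sigma U$, proving
transitivity. A smooth affine curve with infinitely many automorphisms is $\Ga$
or $\Gm$.

\emph{Step 4: the image of $G^l$ in $\Aut(Y)$.} Choose a point of $Y$ such that
every $\chi$ above it lies over a smooth Azumaya point of $\Spec Z$. These $\chi$
give only finitely many modules $W_\chi$; fix one such $\chi$. Suppose that
$\sigma\in G^l$ fixes the point, and that $V_{\sigma\iota}$ is a factor of
$T\otimes V_\iota$ with $T$ simple. By \eqref{special} there is a non-zero map
$T\otimes W_\chi\to W_{\chi\sigma}$, so $T$ embeds in
$\Hom(W_\chi,W_{\chi\sigma})$. This leaves finitely many $T$, and so finitely many
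cosets $\sigma U$. The stabiliser of the point thus has finite image in $\Aut(Y)$.

Every automorphism of $Y$ other than a translation has a fixed point. By
transitivity, the stabiliser therefore realises all the linear parts of elements
of $G^l$. Hence these linear parts form a finite group $\Gamma$, the translations
in the image of $G^l$ are transitive, and that image is $Y(k)\rtimes\Gamma$. This
is a normal subgroup of $\Aut(Y)$, so it is also the image of $G^r$.

\emph{Step 5: the chart.} The normaliser of $G^l$ contains $G^l$ and
$\widehat S^2$, so its image has index at most $2$ in the image of $G$. It also
contains $U$, so by \eqref{kernel} it has finite index in $G$. Thus $G^l$ has
finitely many conjugates, each containing a subgroup of finite index in $N$.
Replace $N$ by its intersection with all of them, and repeat Steps 2--4. Now
$NU\subseteq G^l\cap G^r$. By \eqref{kernel}, each of $G^l$ and $G^r$ consists of
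\emph{all} the automorphisms of $K^s$ which induce on $k(Y)$ an element of
$Y(k)\rtimes\Gamma$.

The translations in the image of $U$ lie in a finite $\Gamma$-stable subgroup
$\Phi$ of $Y(k)$. Replace $Y$ by $Y/\Phi$, which is again $\Ga$ or $\Gm$; the
description of $G^l$ and $G^r$ is unaffected. The image of $U$ is now cyclic and
contains no non-trivial translation, so it fixes a point. Taking this point as
origin gives $\OO(Y)^\Gamma\subseteq(K^s)^U=K$, and we have a chart. The
description of $G^l$ and $G^r$ is the assertion for $\varphi=\iota$, and every
generic point is conjugate to $\iota$ under $\Aut(\Omega/k)$.
\end{proof}

\subsection{Tensoring two generic modules}\label{s2.2}
Fix a chart as in Proposition \ref{s2.1}.

\begin{proposition}
Let $\varphi,\psi$ be independent, and let $V_\theta$ be a factor of
$V_\varphi\otimes V_\psi$. Then
$x_\theta\in\Gamma x_\varphi+\Gamma x_\psi+Y(k)$.
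\end{proposition}

\begin{proof}
Take a finite extension of $\varphi(K)\psi(K)$ containing $\theta(K)$ and the
coordinates of the three frames. Let $\Sigma$ be the normalisation of
$\Spec Z\times\Spec Z$ in this field. By Lemma \ref{s1.2}(a), the three characters
and their frames are regular on the surface $\Sigma$.

For each maximal ideal $\mathfrak m$ of $Z$, choose an irreducible curve in
$\Sigma$ lying over $\{\mathfrak m\}\times\Spec Z$. At its generic point
$(\varphi,\psi,\theta)$ specialises to some $(\mathfrak m,\psi',\theta')$. Let
$Z^{\otimes3}$ act on $H\otimes H$, the third copy through $\Delta$. The support of
this finitely generated module is closed, so it contains
$(\mathfrak m,\psi',\theta')$. That is, $\theta'$ is the central character of a
factor of $(H/\mathfrak mH)\otimes V_{\psi'}$. By Proposition \ref{s2.1},
$x_\theta-\gamma x_\psi$ is constant on the curve for some $\gamma\in\Gamma$.

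One $\gamma$ serves for infinitely many $\mathfrak m$. The morphism
$(x_\varphi,x_\theta-\gamma x_\psi):\Sigma\to Y\times Y$ then contracts infinitely
many curves, so it is not dominant. Hence $x_\theta-\gamma x_\psi$ is algebraic
over $k(x_\varphi)$. By symmetry, some $x_\theta-\gamma'x_\varphi$ is algebraic over
$k(x_\psi)$. So $x_\theta-\gamma'x_\varphi-\gamma x_\psi$ is algebraic over both
fields, and lies in $Y(k)$.
\end{proof}

\section{The group law}

\subsection{Types and offsets}\label{s3.1}
Keep the chart of Proposition \ref{s2.1}. The algebra
$\widetilde K=K\otimes_{k(t)}k(Y)$ is the product of the function fields of
finitely many smooth affine curves $X_\alpha$. We call the indices $\alpha$
\emph{types}. A \emph{framed point} $a$ is a generic point together with a frame
$x_a$, that is, a homomorphism $\widetilde K\to\Omega$. It has a type, and a simple
module $V_a$. The group $\Gamma$ permutes the framed points and the types.

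Let $\CC_0$ be the category of modules whose factors are all constant. For
$y\in Y(\Omega)\setminus Y(k)$, let $\CC_y$ be the category of modules whose factors
all have a frame in $y+Y(k)$. This frame is unique, so the simple objects of $\CC_y$
are labelled by framed points, and every type occurs. Each module $M$ has a largest
direct summand $M_y$ in $\CC_y$. By Proposition \ref{s2.1}, $\CC_y$ is stable under
tensoring with $\CC_0$ on either side.

Let $y,y'$ be algebraically independent, $M\in\CC_y$ and $N\in\CC_{y'}$. By
Proposition \ref{s2.2},
$$M\otimes N=\bigoplus_{\gamma\in\Gamma}(M\otimes N)_{y+\gamma y'}.$$
Put $M\boxtimes N=(M\otimes N)_{y+y'}$. This product is associative on independent
arguments, both bracketings being the summand of the triple tensor product in
$\CC_{y+y'+y''}$. It also commutes with tensoring by $\CC_0$ on the left or right.

Let $c,a$ be independent, of types $\nu,\alpha$. Write
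$m_{\nu\alpha}^\beta(\lambda)$ for the number of factors $V_b$ of
$V_c\boxtimes V_a$, counted with multiplicity, such that $b$ has type $\beta$ and
$x_b=x_c+x_a+\lambda$. This depends only on the types and on the \emph{offset}
$\lambda\in Y(k)$, because $X_\nu\times X_\alpha$ is irreducible. The analogous
multiplicities in $T\otimes V_a$ and $V_a\otimes T$, for $T\in\CC_0$, likewise depend
on $a$ only through its type.

\begin{proposition}
For every homomorphism $\omega:Y(k)\to\mathbb R$ there are real numbers
$\kappa_\alpha$ such that
$\omega(\lambda)+\kappa_\beta=\kappa_\nu+\kappa_\alpha$ whenever
$m_{\nu\alpha}^\beta(\lambda)\ne0$.
\end{proposition}

The proof occupies (\ref{s3.2})--(\ref{s3.5}). Extend $\omega$ to a homomorphism
$Y(\Omega)\to\mathbb R$.

\subsection{Dimensions and weights}\label{s3.2}
For real $s\ge1$, consider the associative $\mathbb R$-algebra, not necessarily
unital, with basis $(e_\alpha)$ and product
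$$e_\nu e_\alpha=\sum_{\beta,\lambda}m_{\nu\alpha}^\beta(\lambda)
\exp(s\omega(\lambda))\,e_\beta .$$
Right multiplication by $e=\sum e_\alpha$ has a matrix with strictly positive
entries. Indeed, given $c$, we can choose $a$ with $V_c\boxtimes V_a\ne0$, by changing
the frame of $a$ if necessary. By Proposition \ref{s2.1}, every type then occurs in
$(V_c\boxtimes V_a)\otimes T=V_c\boxtimes(V_a\otimes T)$ for some $T\in\CC_0$.

By the Perron--Frobenius theorem there are $\rho>0$ and a functional $\mu_s$,
positive on the basis, with $\mu_s(fe)=\rho\mu_s(f)$ for all $f$. This equation
determines $\mu_s$ up to a scalar, and we normalise by $\mu_s(e)=\rho$. Every operator
commuting with right multiplication by $e$ multiplies $\mu_s$ by a scalar. This
applies to left multiplication by $e_\nu$, for which the scalar is $\mu_s(e_\nu)$, as
one sees by evaluating at $e$. It also applies to the operator defined in the same
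way by $T\otimes-$, for $T\in\CC_0$.

For $a$ of type $\alpha$ put $d_s(V_a)=\mu_s(e_\alpha)\exp(s\omega(x_a))$, and extend
$d_s$ additively to each $\CC_y$. We have shown that
\begin{equation}\label{dim}
d_s(M\boxtimes N)=d_s(M)d_s(N),\qquad d_s(T\otimes M)=\chi_s(T)d_s(M),
\end{equation}
where $\chi_s(T)$ is independent of $M$ and $y$.

The entries of the positive matrix above lie between $C^{-s}$ and $C^s$ for some
constant $C$. So $s^{-1}\log\mu_s(e_\alpha)$ is bounded, and along some sequence
$s\to\infty$ it converges for each $\alpha$, say to $\kappa_\alpha$. Define the
\emph{weight} of $a$ to be $\pi(a)=\kappa_\alpha+\omega(x_a)$. For $0\neq M\in\CC_y$ let
$\pi(M)$ be the largest weight of a factor of $M$. Then
$\pi(M)=\lim s^{-1}\log d_s(M)$, so
\begin{equation}\label{top}
\pi(M\boxtimes N)=\pi(M)+\pi(N).
\end{equation}
To prove Proposition \ref{s3.1} we must show that \emph{all} the factors of
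$V_c\boxtimes V_a$ have weight $\pi(c)+\pi(a)$.

\subsection{A Borel subalgebra}\label{s3.3}
For independent $a,b$ put $I(a,b)=\Hom(V_a,V_b)_{x_b-x_a}$. By \eqref{block}, a simple
object $L$ of $\CC_{x_b-x_a}$ is a factor of $I(a,b)$ if and only if $V_b$ is a factor
of $L\boxtimes V_a$. By \eqref{top}, all factors of $I(a,b)$ have weight at least
$\pi(b)-\pi(a)$. Let $X(a,b)$ be the direct summand whose factors have exactly this
weight. Our goal is to show that $X(a,b)=I(a,b)$.

For independent $a,b,c$ we have
\begin{equation}\label{comp}
X(b,c)\circ X(a,b)\subseteq X(a,c).
\end{equation}
For a factor of the left side lies in $\CC_{(x_c-x_b)+\gamma(x_b-x_a)}$ for some
$\gamma$. It is defined over the algebraic closure of $k(a,c)$, so $\gamma=1$. Its
weight is then at most $\pi(c)-\pi(a)$ by \eqref{top}.

Let $a,b$ have types $\alpha,\beta$. The subspace $X(a,b)$ of
$\Hom(V_a,V_b)=M_n(\Omega)$ is the image of an idempotent in the algebra generated by
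$Z$. This idempotent is defined over the separable closure of $k(a,b)$ and is Galois
invariant. So $X(a,b)$ is the value of a rational map from the smooth surface
$X_\alpha\times X_\beta$ to a Grassmannian. Such a map is defined outside finitely many
closed points. We may therefore define $X(a,b)$ for \emph{all} framed points $a,b$,
independent or not. Its dimension depends only on the types. Stability under $H$ and
the inclusion \eqref{comp} are closed conditions, so they persist.

Write $\alpha\to\beta$ if $X(a,b)\ne0$; in that case $X(a,b)V_a=V_b$. The relation is
transitive by \eqref{comp}, and every type has a successor by \eqref{top}. So there is a
\emph{terminal} type $\alpha$, meaning that $\alpha\to\beta$ implies $\beta\to\alpha$. Any
terminal type has $\alpha\to\alpha$. Fix $a$ of terminal type and put
$$V=V_a,\qquad D=X(a,a)\subseteq\End(V).$$
Lemma \ref{s1.3} applies to $D$. Fix $y$ independent of $x_a$. Until the end of
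(\ref{s3.5}), $b,b',\dots$ label simple objects of $\CC_{x_a+y}$, and we write
$I_b=I(a,b)$ and $X_b=X(a,b)$. These lie in $\CC_y$.

\begin{lemma}
$D\in\CC_0$, and $I_b$ is a direct summand of $\Hom(V,V_b)$ as a $D$-module. If
$X_b\ne0$, then $X_b$ is a simple $D$-module and $X_b\otimes_DV\cong V_b$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $X_b$ is a $D$-module. Choose $b$ with $X_b\ne0$, and let $T$ be a simple
$H$-submodule of $D$. Since $TV=V$, the map $X_b\otimes T\to X_b$ is non-zero. If $T$ were
generic it would be independent of $y$, and by Proposition \ref{s2.2} no factor of
$X_b\otimes T$ would lie in $\CC_y$. So $T$ is constant, whence $D\in\CC_0$. It follows
that $I_b$ and its natural complement are $D$-stable.

If $X_b\neq0$ then $X(b,a)\ne0$, as the type of $a$ is terminal. So $X(a,b)X(b,a)$ is a
non-zero submodule of $\End(V_b)$ closed under composition. By Lemma \ref{s1.3},
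$1=\sum f_jg_j$ with $f_j\in X_b$ and $g_j\in X(b,a)$. As $X(b,a)X_b\subseteq D$, the map
$v\mapsto\sum f_j\otimes g_j(v)$ is inverse to evaluation $X_b\otimes_DV\to V_b$. Since
$-\otimes_DV$ is exact and kills no non-zero module, $X_b$ is simple.
\end{proof}

\subsection{Verma modules}\label{s3.4}
Let $\NN$ be the category of $D$-modules $M\in\CC_y$ with $M\otimes_DV\in\CC_{x_a+y}$. It
contains every $X_b$, and is closed under subquotients and under $T\otimes-$ for
$T\in\CC_0$.

\begin{lemma}
Every $I_b$ lies in $\NN$, every $X_b$ is non-zero, and the $X_b$ are all the simple objects
of $\NN$.
\end{lemma}

\begin{proof}
Fix $b_0$ with $X_{b_0}\ne0$. A simple module which is defined over the algebraic closures of
both $k(y)$ and $k(x_a+y)$ is constant. Now $\Hom_D(X_{b_0},I_b)$ embeds in
$\Hom(X_{b_0},I_b)$ and in $\Hom_D(X_{b_0},\Hom(V,V_b))=\Hom(V_{b_0},V_b)$, so it lies in
$\CC_0$. By Lemma \ref{s1.3}, $I_b$ is a quotient of $\Hom_D(X_{b_0},I_b)\otimes X_{b_0}$.
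Hence $I_b\in\NN$. In the same way, the embedding in Lemma \ref{s1.3} shows that
$\Hom_D(M,N)\in\CC_0$ for all $M,N\in\NN$.

Fix $s$, and put $r(M)=d_s(M\otimes_DV)/d_s(M)$ for $0\ne M\in\NN$. If $M$ is simple, it is a
quotient of $L\otimes D$ for a simple $H$-submodule $L$, and $M\otimes_DV$ is a quotient of
$L\boxtimes V$. Up to a common translation of frames, the factors of $L\otimes D$ and
$L\boxtimes V$ have types and frames determined by the type of $L$. So $r$ takes only finitely
many values on simple objects.

Let $M$ be a simple object at which $r$ is largest, and let $N$ be any simple object. Put
$T=\Hom_D(M,N)\in\CC_0$. By \eqref{dim}, $r(T\otimes M)=r(M)$. But $r(T\otimes M)$ is an
average, with positive coefficients, of the values of $r$ on the simple $D$-module factors of
$T\otimes M$, and $N$ is one of these. Hence $r(N)=r(M)$.

Thus $r(N)=r(X_{b_0})$ for every simple $N\in\NN$ and every $s$. Passing to the limit,
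$$\pi(N\otimes_DV)-\pi(N)=\pi(b_0)-\pi(X_{b_0})=\pi(a).$$
So $N\otimes_DV$ has a quotient $V_b$ with $\pi(b)=\pi(N)+\pi(a)$. The adjoint map
$N\to\Hom(V,V_b)$ is non-zero and lands in $I_b$. All $H$-module factors of $N$ have weight at
most $\pi(b)-\pi(a)$, so it lands in $X_b$. By Lemma \ref{s3.3}, $N\cong X_b$.

Finally, any $V_b$ is a factor of $T\otimes V_{b_0}=(T\otimes X_{b_0})\otimes_DV$ for some
$T\in\CC_0$, by Proposition \ref{s2.1}. So $V_b\cong X_{b'}\otimes_DV$ for some non-zero
$X_{b'}$, and then $b'=b$.
\end{proof}

\subsection{Proof of Proposition \ref{s3.1}}\label{s3.5}
For $D$-modules $M,N$ put
$$E^i(M,N)=\Ext^i_H(\Omega,\Hom_D(M,N)).$$
Since $\Hom_D$ is exact, there are long exact sequences in each variable, and $E^0(M,N)$ is the
space of $D$-module maps. By Lemma \ref{s3.4} and the definition of $X_b$,
\begin{equation}\label{higher}
\text{\emph{the simple $D$-module factors of $I_b/X_b$ are $X_{b''}$ with $\pi(b'')>\pi(b)$.}}
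\end{equation}

Fix $b$, and consider the set of those $b'$ with $E^*(X_{b'},X_b)\ne0$. It contains $b$. We claim
that $\pi$ takes only finitely many values on it. For if $b'$ is in the set, then
$\Hom(X_{b'},X_b)$ has a factor with the central character of the trivial module. So there are
$H$-module factors $L'$ of $X_{b'}$ and $L$ of $X_b$, and a simple $T$ with that central
character, such that $L$ is a quotient of $T\otimes L'$. Then $L'$ embeds in the tensor product of
a dual of $T$ with $L$. There are finitely many $T$ and $L$, hence finitely many $L'$, and
$\pi(b')=\pi(L')+\pi(a)$. This proves the claim.

Choose $b'$ of largest weight in the set. By \eqref{higher}, applied to $b'$,
$$E^*(I_{b'},X_b)\cong E^*(X_{b'},X_b)\ne0.$$
As $I_{b'}$ is a summand of the $D$-module $V_{b'}\otimes V^*$, it follows that
$$\Ext^*_H\bigl(V_{b'},\Hom_D(V^*,X_b)\bigr)=E^*(V_{b'}\otimes V^*,X_b)\ne0 .$$
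By \eqref{block}, $V_{b'}$ embeds in $\Hom_D(V^*,X_b)$. So there is a non-zero $D$-module map
$V_{b'}\otimes V^*\to X_b$, and $X_b$ is a quotient of $I_{b'}$. This forces
$\pi(b)\ge\pi(b')$.

Consequently $E^*(X_{b''},X_b)=0$ whenever $\pi(b'')>\pi(b)$. By \eqref{higher},
$E^1(I_b/X_b,X_b)=0$, so $X_b$ has a $D$-module complement in $I_b$. If this complement were
non-zero it would contain some $X_{b''}$ with $\pi(b'')>\pi(b)$. The inclusion
$X_{b''}\to\Hom(V,V_b)$ would give a non-zero map $V_{b''}\to V_b$, which is impossible. Hence
$I_b=X_b$.

By Lemma \ref{s3.4}, $\alpha\to\beta$ for every $\beta$. Since $\alpha$ is terminal, any two types
are then related in both directions, so every type is terminal. The argument therefore applies to
every $a$, and $I(a,b)=X(a,b)$ for all independent $a,b$. That is, every factor of
$V_c\boxtimes V_a$ has weight $\pi(c)+\pi(a)$. \qed

\subsection{Proof of Theorem \ref{s0.3}(a)}\label{s3.6}
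We construct a $\Gamma$-equivariant function $a\mapsto x'_a$ on framed points such that
\begin{equation}\label{exact}
x'_b=x'_c+x'_a\quad\text{whenever $V_b$ is a factor of $V_c\boxtimes V_a$.}
\end{equation}
The offsets which occur form a finite $\Gamma$-stable set. If $Y=\Ga$ and the characteristic is
positive, they generate a finite group $\Phi$, and we let $x'_a$ be the image of $x_a$ in
$Y/\Phi\cong\Ga$.

In the other cases, Proposition \ref{s3.1} shows that the linear system
$\lambda+\kappa_\beta=\kappa_\nu+\kappa_\alpha$, with one equation for each non-zero
$m_{\nu\alpha}^\beta(\lambda)$, is soluble in $Y(k)\otimes\mathbb Q$. So there are an integer
$\ell\ge1$ and points $z_\alpha\in Y(k)$ with $\ell\lambda+z_\beta=z_\nu+z_\alpha$. Replacing
$z_\alpha$ by $\sum_\gamma\gamma^{-1}z_{\gamma\alpha}$ and $\ell$ by $\ell|\Gamma|$, we may assume that
$z_{\gamma\alpha}=\gamma z_\alpha$. Put $x'_a=\ell x_a+z_\alpha$ for $a$ of type $\alpha$.

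In both cases $x'$ is a $\Gamma$-equivariant map which, on each $X_\alpha$, is the composite of $x$
with an isogeny and a translation. So $t(x')\in\widetilde K^\Gamma=K$ defines a new chart, whose frames
are the $x'_a$. By Proposition \ref{s2.2}, each factor of $V_c\otimes V_a$ is a factor of
$V_c\boxtimes V_{\gamma a}$ for some $\gamma$. Hence \eqref{exact} proves (a). \qed

\section{The Hopf subalgebra}

\subsection{Diagonalising $\Delta(t)$}\label{s4.1}
Now use the chart of (\ref{s3.6}), and let $\widetilde K$ and $\widetilde X=\coprod X_\alpha$ refer to
this chart. Put $\widetilde Q=Q\otimes_K\widetilde K$, and let $x\in Y(\widetilde K)$ be the tautological
frame. The group $\Gamma$ acts on $\widetilde Q$ by $\gamma(x)=\gamma x$, with invariants $Q$. Let
$\widetilde Q_r$ be the localisation of $\widetilde Q^{\otimes r}$ at the non-zero elements of
$Z^{\otimes r}$. It is the algebra of $M_n(k)^{\otimes r}$-valued rational functions on $\widetilde X^r$.
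Subscripts indicate tensor positions. Theorem \ref{s0.3}(a) says that
$$P=\prod_{\gamma\in\Gamma}\bigl(\Delta(t)-t(x_1+\gamma x_2)\bigr)$$
is nilpotent.

\begin{lemma}
Under the hypotheses of Theorem \ref{s0.3}(b), the chart can be chosen so that $P=0$.
\end{lemma}

\begin{proof}
In characteristic $p$, choose $j$ with $P^{p^j}=0$. Raising the coordinate to the power $p^j$ is an
isogeny $F$ of $Y$ with $F\Gamma=\Gamma F$ and $t(Fy)=t(y)^{p^j}$. So $t^{p^j}$ defines a chart, with
frame $Fx$, and for this chart $P$ is replaced by $P^{p^j}=0$.

Suppose instead that $(\mathbf T)$ holds. For pairs of simple modules in a dense open set, $\Delta(t)$
acts on $V\otimes W$ as a quotient of two central elements of $H$. It is diagonalisable whenever
$V\otimes W$ is semisimple, and then the nilpotent operator $P$ vanishes. So $P$ vanishes on a dense set.
\end{proof}

Assume until the end of (\ref{s4.4}) that $P=0$. The elements $t(x_1+\gamma x_2)$ are distinct members of
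the central subfield $k(Y^2)$ of $\widetilde Q_2$. Hence
$$\Delta(t)=\sum_\gamma t(x_1+\gamma x_2)\,\varepsilon_\gamma$$
for unique orthogonal idempotents $\varepsilon_\gamma$ with sum $1$, and these commute with $\Delta(Q)$.

For a commutative algebra $R$, an element of $\Gamma(R)$ is a decomposition of $1$ into orthogonal
idempotents indexed by $\Gamma$, and the group $\Gamma(R)$ acts on $Y(R)$. We use this notation for
commutative subalgebras of $\widetilde Q_r$. Writing $g=(\varepsilon_\gamma)$, we have
$$\Delta(t)=t(x_1+gx_2)=t(g^{-1}x_1+x_2).$$
By uniqueness, the action of $\gamma$ in the first position sends $g$ to $\gamma g$, and its action in the
second position sends $g$ to $\gamma^{-1}g$.

\subsection{Coassociativity}\label{s4.2}
Since $\widetilde Q=Q\otimes_{\OO(Y)^\Gamma}\OO(Y)$, the map $\Delta$ has two extensions
$\Delta',\Delta'':\widetilde Q\to\widetilde Q_2$, defined by
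$$\Delta'(x)=x_1+gx_2,\qquad\Delta''(x)=g^{-1}x_1+x_2.$$
Their images commute with $g$.

\begin{lemma}
$(\Delta''\otimes\id)(g)=g_{23}$ and $(\id\otimes\Delta')(g)=g_{12}$, and these commute.
\end{lemma}

\begin{proof}
Call the two left sides $g'$ and $g''$. Then $g'$ commutes with $g_{12}$, and $g''$ with $g_{23}$. Apply
$\Delta''\otimes\id$ to $t(x_1+gx_2)$, and $\id\otimes\Delta'$ to $t(g^{-1}x_1+x_2)$. By coassociativity,
$$t(g_{12}^{-1}x_1+x_2+g'x_3)=t(g''^{-1}x_1+x_2+g_{23}x_3).$$
The functions $t(\gamma x_1+x_2+\gamma'x_3)$, for $\gamma,\gamma'\in\Gamma$, are distinct. Uniqueness of the
spectral decomposition gives $g_{12}=g''$ and $g'=g_{23}$.
\end{proof}

\subsection{Separating the variables}\label{s4.3}
Consider the subalgebras
$$\mathcal A=\{f\in\widetilde Q:\Delta''f=1\otimes f\},\qquad
\mathcal B=\{f\in\widetilde Q:\Delta'f=f\otimes1\}.$$

\begin{lemma}
$\mathcal A$ and $\mathcal B$ are commutative and commute with each other. There are
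$u\in\Gamma(\mathcal A)$ and $v\in\Gamma(\mathcal B)$ with $g=u_1v_2$, such that $\gamma(u)=\gamma u$ and
$\gamma(v)=\gamma^{-1}v$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The map $\Delta''$ intertwines the action of $\Gamma$ on $\widetilde Q$ with its action in the second position,
so $\mathcal A$ is $\Gamma$-stable. An invariant $f\in\mathcal A$ lies in $Q$ and has $\Delta f=1\otimes f$. By
Lemma \ref{s1.2}(b) it lies in $H$, and the counit shows that it is a scalar. So $\mathcal A^\Gamma=k$.

Evaluate the last variable in Lemma \ref{s4.2} at a closed point $z$ of $\widetilde X$. For all but finitely
many $z$, this gives orthogonal idempotents $\varepsilon_\gamma(-,z)\in\mathcal A\otimes M_n(k)$ with sum $1$,
permuted regularly by $\Gamma$. Let $J$ be a $\Gamma$-stable ideal of $\mathcal A$. Multiplication by these
idempotents splits $J\otimes M_n(k)$ into $|\Gamma|$ regularly permuted summands, so
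$\dim J=|\Gamma|\dim J^\Gamma$. Hence $\dim\mathcal A=|\Gamma|$, and $\mathcal A$ has no proper non-zero
$\Gamma$-stable ideal.

Thus $\mathcal A$ is semisimple, and $\Gamma$ is transitive on its simple components. The stabiliser of a
component $M_d(k)$ is cyclic and fixes only the scalars. A generator acts as conjugation by a matrix, whose
centraliser has dimension at least $d$, so $d=1$. Therefore $\mathcal A\cong k^\Gamma$, with $\Gamma$ acting
regularly. By symmetry the same is true of $\mathcal B$. In particular there are $u$ and $v$ which transform
as stated.

Almost all the slices $\varepsilon_\gamma(-,z)$ have their entries in the finite dimensional space $\mathcal A$.
Expressing the coordinates on $\mathcal A$ through values at general points, we deduce that
$\varepsilon_\gamma\in\mathcal A\otimes\widetilde Q$. By symmetry
$\varepsilon_\gamma\in\mathcal A\otimes\mathcal B$. The element $g(u_1v_2)^{-1}$ is invariant under
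$\Gamma\times\Gamma$, so it is constant, and we absorb it into $v$.

Finally, if $(p_\delta)$ and $(q_\delta)$ are the idempotents of $u$ and $v$, then
$\varepsilon_\gamma=\sum_\delta p_\delta\otimes q_{\delta^{-1}\gamma}$. Both families are linearly independent.
Since $g_{12}$ commutes with $g_{23}$, each $q_\delta$ commutes with each $p_{\delta'}$.
\end{proof}

\subsection{Proof of Theorem \ref{s0.3}(b)}\label{s4.4}
In the commutative algebra $\widetilde K\mathcal A\mathcal B$, form the points
$$\xi=u^{-1}x\ \text{ of }Y,\qquad w=(uv)^{-1}\ \text{ of }\Gamma.$$
They are $\Gamma$-invariant, so their coordinates lie in $Q$, and $t(\xi)=t$. Since $\Delta''u=u_2$,
$$\Delta(\xi)=u_2^{-1}(u_1^{-1}v_2^{-1}x_1+x_2)=w_2\xi_1+\xi_2 .$$
After multiplication by $\varepsilon_\gamma$, the maps $\Delta''$ and $\Delta'\circ\gamma^{-1}$ agree. So
$\Delta''v=gv_1=u_1v_1v_2$, and $\Delta(w)=w_1w_2$.

The law $(\xi_1,w_1)(\xi_2,w_2)=(w_2\xi_1+\xi_2,w_1w_2)$ makes $Y\times\Gamma$ a group isomorphic to
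$Y\rtimes\Gamma$. Thus $(\xi,w)$ defines an algebra map $\OO(Y\rtimes\Gamma)\to Q$ which respects coproducts. By
Lemma \ref{s1.2}(b) its image $A$ lies in $H$. Its composite with the counit is an idempotent of the group, hence
the identity, so it is a map of Hopf algebras. Therefore $A$ is the coordinate ring of a closed subgroup scheme of
$Y\rtimes\Gamma$. As $t\in A$, this subgroup has dimension one, and so equals $Y\rtimes\Lambda$ for some
$\Lambda\subseteq\Gamma$. This proves (i).

Let $B\cong\OO(Y)$ be generated by the coordinates of $\xi$. The formula for $\Delta(\xi)$ shows that it is a right
coideal subalgebra. Since $t$ is central, $\Delta(t)$ commutes with $\Delta(H)$, which gives
\begin{equation}\label{ad}
\sum S(h_1)t_1h_2\otimes t_2=\sum t_1\otimes h_1t_2S(h_2)\qquad(h\in H).
\end{equation}
So the span of the left tensorands of $\Delta(t)$ is stable under the right adjoint action. This span generates $B$
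when $\Gamma\ne1$. Indeed, put $\eta=w^{-1}\xi$, and use $\xi,\eta$ also for their coordinates. Then $\Delta(t)$ is
$(\xi\otimes1+1\otimes\eta)^m$ with $m\ne0$ in $k$, or $\xi\otimes\eta+\xi^{-1}\otimes\eta^{-1}$, and $\eta$ is
transcendental. When $\Gamma=1$, $B$ is central. This proves (ii). If $\Lambda=1$, then $\eta=\xi$ and $A=B$, and
\eqref{ad} also shows that $A$ is stable under the left adjoint action.

We have $\OO(Y)^\Gamma\subseteq H\cap K=Z$. By the definition of a chart, $H$ is a finitely generated torsion-free
$\OO(Y)^\Gamma$-module. It is therefore finitely generated and torsion-free, hence free, over the principal ideal domain
$B$. By (ii), $HB^+$ is a coideal. It is a two-sided ideal since $fh=\sum h_1\bigl(S(h_2)fh_3\bigr)$ for $f\in B^+$ and
$h\in H$. Finally, a finite dimensional quotient bialgebra of a Hopf algebra is a Hopf algebra \cite{Ni}. This proves
(iii). \qed

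Corollary \ref{s0.3} is the list of the algebras $\OO(Y\rtimes\Lambda)$.

\subsection{Proof of Theorem \ref{s0.3}(c)}\label{s4.5}
Let $A$ be a commutative Hopf subalgebra containing $z\in Z\setminus k$. In characteristic zero $A\otimes A$ is reduced,
by Cartier's theorem. The algebra $Q_2$ is finite dimensional over its central subfield $F=k(z\otimes1,1\otimes z)$, and
$\Delta(z)$ lies in the reduced commutative subalgebra $F(A\otimes A)$. So $\Delta(z)$ satisfies a separable polynomial
over $F$. It is therefore diagonalisable on $V\otimes W$ for all pairs in a dense open set.

For $\lambda\in k$ outside a finite set, $Z/(z-\lambda)$ is reduced and supported in the Azumaya locus, so
$H/(z-\lambda)H$ is semisimple. Each $\Delta(z-\lambda)$ is invertible in $Q_2$. After shrinking the open set, no
exceptional $\lambda$ is an eigenvalue of $z$ on $V\otimes W$, and then $V\otimes W$ is semisimple. \qed

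\section{Questions}

\subsection{Characteristic zero}
The only obstacle to Theorem \ref{s0.3}(b) in characteristic zero is the nilpotent element $P$ of (\ref{s4.1}). The
argument of \S3 sees only eigenvalues, and there is no Frobenius map with which to remove $P$.

\begin{question}
Does every Hopf algebra satisfying $(\mathbf P)$ in characteristic zero satisfy $(\mathbf T)$?
\end{question}

\subsection{Prime versus semiprime}
When $H$ is only semiprime, $\Spec Z$ may have several components, and the matrix in (\ref{s3.2}) need not be positive.

\begin{question}
In positive characteristic, is every affine semiprime Hopf algebra of GK-dimension one a finite module over a
commutative Hopf subalgebra?
\end{question}

\end{document}
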